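\documentclass[journal]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{A Short Proof of the Cullina--Kiyavash Upper Bound on the Cardinality of Deletion Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the size of $q$-ary codes that correct a fixed number of deletions.
Cullina and Kiyavash sharpened Levenshtein's upper bound on this size by packing the output sets of a channel that both deletes and inserts symbols.
The difficult step of their proof is to show that different error patterns usually produce different outputs.
We give a short proof of their theorem in which this step is a remark about prefixes.
The input is cut at fixed positions into long blocks, each of which receives at most one error, and short markers, which receive none.
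A marker that does not have period two reveals where the preceding block ends, so the count of outputs factors into counts for single errors.
The only outside result that we use is Hoeffding's inequality.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{deletion} removes a symbol from a string and leaves no sign of where that symbol was.
Let $C_{q,s,n}$ be the maximum number of $q$-ary strings of length $n$ that remain distinguishable after any $s$ deletions.
Our subject is the growth of this quantity for fixed $q \geq 2$ and $s$.

Levenshtein proved the binary case of the bound
\begin{equation}
\label{eq:lev}
C_{q,s,n} \lesssim \frac{q^n}{(q-1)^s\binom{n}{s}}
\end{equation}
in~\cite{lev66}; see~\cite{ten84} for larger alphabets.
Nonasymptotic bounds were later given by Levenshtein~\cite{lev02}, by Kulkarni and Kiyavash~\cite{kk13}, and by Yasunaga~\cite{yas}.
Cullina and Kiyavash~\cite[Theorem~2]{ck14} showed that
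\begin{equation}
\label{eq:ck}
C_{q,s,n} \lesssim \min_{0 \leq b \leq s} \frac{q^{n+b}}{(q-1)^s\binom{n}{s}\binom{s}{b}},
\end{equation}
which is stronger than \eqref{eq:lev} as soon as $s>q$.
We reprove \eqref{eq:ck} for all $q$ and $s$.
The original proof is the only earlier one that we know.

Other work deals with locating errors inside a string.
Sellers placed known synchronizing sequences between blocks of data~\cite{sellers}.
Liu and Mitzenmacher studied channels that make at most one error per segment~\cite{lm10}, and codes for these channels use prescribed prefixes and suffixes to find the segment boundaries~\cite{avg18,lht24}.
Brakensiek, Guruswami, and Zbarsky split a string at patterns that already occur in it~\cite{bgz18}.
Alon et al.~\cite{alon} and En Gad~\cite{engad} improved the lower bounds on $C_{q,s,n}$ with the help of an analysis of well separated errors in strings without long repeats.
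We borrow the idea of a marker from this literature and use it for counting rather than for coding.

\subsection{Upper bound technique}
Fix $a+b=s$ and consider the channel that makes $a$ deletions and $b$ insertions.
The \emph{degree} of an input is the number of outputs it can produce.
Distinct codewords have no output in common, so a code cannot contain many inputs of large degree.
The remaining inputs are so rare that we can afford to count all of them as codewords.
This outline is Levenshtein's, and its application to mixed channels is due to Cullina and Kiyavash.
They also identified the two features that lower the degree: a shortage of runs and long alternating intervals.

What remains is to bound the degree of a typical input.
In~\cite{ck14}, the places where errors occur are chosen first, and they determine a partition of the string.
The partition then has to be recovered from the input and output.
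This calls for a normal form for the errors, a reconstruction algorithm that chooses between an insertion and a deletion by comparing the lengths of matches, a proof that the algorithm inverts the construction, and a count of the placements that satisfy several spacing constraints.

We fix the partition before choosing the errors.
Short intervals of the input, at predetermined positions, are kept free of errors and act as markers.
The rest of the input forms blocks, and a block receives at most one error.
Each marker can then move to only three places relative to the previous one, and it fits in just one of them.
Thus the edited blocks can be read off from the output.
We never locate an error within its block, and we choose the blocks to edit with no spacing constraints.

Section~\ref{section:preliminaries} fixes notation and shows that codewords have disjoint output sets.
Section~\ref{section:outputs} counts outputs with the help of markers, and Section~\ref{section:bounds} completes the proof of \eqref{eq:ck}.
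The appendix, which is not needed for that proof, applies the same count to a growing number of deletions.

\section{Preliminaries}
\label{section:preliminaries}
\subsection{Notation}
The alphabet is $[q]=\{0,\dots,q-1\}$.
A string $x$ has length $|x|$ and symbols $x[1],\dots,x[|x|]$, and $xy$ denotes concatenation.
A subsequence need not be contiguous.
A \emph{run} is a maximal interval of equal symbols.
We write $f \sim g$ if $f/g \to 1$ and $f \lesssim g$ if $\limsup f/g \leq 1$, in both cases as $n \to \infty$.

We use Hoeffding's inequality~\cite{hoeffding} in the following form.
If $X$ is a sum of $N$ independent random variables with values in $[0,1]$ and $t>0$, then
\begin{equation}
\label{eq:hoeffding}
\Pr[X \leq \mathbb{E}X - t] \leq e^{-2t^2/N}.
\end{equation}

\subsection{Deletion and insertion channels}
Throughout, $a$ and $b$ are nonnegative integers and $s=a+b \leq n$.
\begin{definition}
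A set $C \subseteq [q]^n$ is an $s$-deletion correcting code if no two of its members have a common subsequence of length $n-s$.
For $x \in [q]^n$, the output set $S_{a,b}(x)$ consists of the strings in $[q]^{n-a+b}$ that share a subsequence of length $n-a$ with $x$.
\end{definition}

The following fact is standard.
\begin{lemma}
\label{lemma:disjoint}
If $x$ and $x'$ are distinct members of an $s$-deletion correcting code, then $S_{a,b}(x)$ and $S_{a,b}(x')$ are disjoint.
\end{lemma}
\begin{IEEEproof}
Suppose that $y$ lies in both.
Some $n-a$ positions of $y$ spell a subsequence of $x$, and some $n-a$ positions spell a subsequence of $x'$.
At least $2(n-a)-|y|=n-s$ positions belong to both sets, and these spell a common subsequence of $x$ and $x'$.
\end{IEEEproof}

\section{Constructing outputs}
\label{section:outputs}
\begin{definition}
A string $w$ is a \emph{marker} if $w[i] \neq w[i+2]$ for some $i$.
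\end{definition}

We edit the blocks of an input and leave the markers between them alone.
In this example the blocks are underlined, the first loses a symbol, and the third gains one:
\begin{align*}
x &= \underline{0110}\;001\;\underline{1010}\;100\;\underline{0101}\;110,\\
y &= \underline{010}\;001\;\underline{1010}\;100\;\underline{01001}\;110.
\end{align*}
An arbitrary separator would not do.
Starting from $\underline{01}\;0101\;\underline{01}$, the edited versions $\underline{1}\;0101\;\underline{011}$ and $\underline{101}\;0101\;\underline{1}$ are the same string.
Markers rule out such coincidences.

\begin{lemma}
\label{lemma:parse}
Let $w_1,\dots,w_m$ be markers and suppose that
\begin{equation*}
u_1w_1 \cdots u_mw_m = u'_1w_1 \cdots u'_mw_m,
\end{equation*}
where $|u_j|$ and $|u'_j|$ differ by at most two for each $j$.
Then $u_j=u'_j$ for all $j$.
\end{lemma}
\begin{IEEEproof}
Otherwise take the first $j$ with $u_j \neq u'_j$ and cancel $u_1w_1 \cdots u_{j-1}w_{j-1}$ from both sides.
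The remaining string begins with $u_jw_j$ and also with $u'_jw_j$.
Since $u_j \neq u'_j$, their lengths must differ, say by $d \in \{1,2\}$.
So $w_j$ occurs at two positions that are $d$ apart, and $w_j[i]=w_j[i+d]$ whenever both symbols exist.
For either value of $d$ it follows that $w_j[i]=w_j[i+2]$ whenever both symbols exist, so $w_j$ is not a marker.
\end{IEEEproof}

\begin{lemma}
\label{lemma:degree}
Let $x=v_1w_1 \cdots v_mw_m$, where each $w_j$ is a marker and each block $v_j$ has at least $k$ symbols and at least $r \geq 0$ runs.
Then
\begin{equation*}
|S_{a,b}(x)| \geq \binom{m}{s}\binom{s}{b}\, r^a \bigl((q-1)k\bigr)^b.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
One deletion from a block $v$ can produce at least $r$ strings: if $i<i'$ are the last positions of two runs, then deleting $v[i]$ and deleting $v[i']$ give strings that differ at position $i$.
One insertion can produce at least $(q-1)k$ strings: if a symbol $c \neq v[i]$ is inserted just before $v[i]$, then the first disagreement with $v$ identifies both $i$ and $c$.

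Now select $s$ of the $m$ blocks, make an insertion in $b$ of them, and make a deletion in the other $a$.
Let $u_j$ be what becomes of $v_j$.
The lengths of the $u_j$ record the selection, so we obtain at least $\binom{m}{s}\binom{s}{b} r^a((q-1)k)^b$ different lists $(u_1,\dots,u_m)$.
For each list, $u_1w_1 \cdots u_mw_m$ lies in $S_{a,b}(x)$.
Because $|u_j|$ is always within one of $|v_j|$, Lemma~\ref{lemma:parse} shows that these strings are distinct.
\end{IEEEproof}

\section{Bounds on Input Degree and Code Size}
\label{section:bounds}
Almost any short string can serve as a marker, and almost any long string has enough runs to serve as a block.

\begin{lemma}
\label{lemma:random}
A uniformly random string of length $\ell \geq 2$ fails to be a marker with probability $q^{2-\ell}$.
For $t>0$, a uniformly random string of length $k$ has fewer than $\frac{q-1}{q}k-t$ runs with probability at most $e^{-2t^2/k}$.
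\end{lemma}
\begin{IEEEproof}
A string that is not a marker is determined by its first two symbols, which are arbitrary.
For the second claim, the first symbol always starts a run, and each later symbol starts one with probability $\frac{q-1}{q}$ whatever the earlier symbols are.
The number of runs is therefore a sum of $k$ independent indicators with mean at least $\frac{q-1}{q}k$, and \eqref{eq:hoeffding} applies.
\end{IEEEproof}

\begin{theorem}[Cullina and Kiyavash]
\label{theorem:main}
For fixed $q \geq 2$ and $s \geq 0$,
\begin{equation*}
C_{q,s,n} \lesssim \min_{0 \leq b \leq s} \frac{q^{n+b}}{(q-1)^s\binom{n}{s}\binom{s}{b}}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
Fix $b$, let $a=s-b$, and for large $n$ put
\begin{equation*}
h=\lfloor n^{1/3} \rfloor, \qquad k=h^2-h, \qquad r=\tfrac{q-1}{q}k-h^{3/2}.
\end{equation*}
Then $hk \sim n$ and $r \sim \frac{q-1}{q}k$.
Cut every $x \in [q]^n$ as $v_1w_1 \cdots v_hw_h$, where each $v_j$ has length $k$ and each $w_j$ has length $h$, except that $w_h$ also takes the $n-h^3$ leftover symbols.

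Let $T_n$ be the set of $x$ for which some $v_j$ has fewer than $r$ runs or some $w_j$ is not a marker.
By Lemma~\ref{lemma:random} and the union bound,
\begin{equation*}
|T_n| \leq q^n h\left(e^{-2h}+q^{2-h}\right) = o(q^n/n^s).
\end{equation*}
By Lemma~\ref{lemma:degree}, every input outside $T_n$ has degree at least
\begin{equation*}
D_n = \binom{h}{s}\binom{s}{b} r^a\bigl((q-1)k\bigr)^b \sim \binom{n}{s}\binom{s}{b}\frac{(q-1)^s}{q^a},
\end{equation*}
because $\binom{h}{s}k^s \sim (hk)^s/s! \sim \binom{n}{s}$.
The output sets of the codewords are disjoint subsets of $[q]^{n-a+b}$ by Lemma~\ref{lemma:disjoint}, so
\begin{equation*}
C_{q,s,n} \leq \frac{q^{n-a+b}}{D_n}+|T_n| \sim \frac{q^{n+b}}{(q-1)^s\binom{n}{s}\binom{s}{b}}.
\end{equation*}
This holds for each of the $s+1$ values of $b$.
\end{IEEEproof}

\section{Concluding remarks}
The gain over Levenshtein's bound has a direct explanation in this proof.
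The factor $\binom{s}{b}$ counts the ways to decide which of the edited blocks grow and which shrink, and the markers make that decision visible in the output.
Reserving the markers costs nothing asymptotically, since they occupy a vanishing fraction of the input.

Cullina and Kiyavash asked whether their argument extends to a number of errors proportional to $n$.
Lemma~\ref{lemma:degree} is valid for every $s$, and the appendix uses it to give an extension when the constant of proportionality is small.
We do not determine the typical degree exactly in that regime, where errors that are close together can no longer be ignored.

\appendices
\section{A growing number of deletions}
Denote the quantity minimized in Theorem~\ref{theorem:main} by
\begin{equation*}
B=\frac{q^{n+b}}{(q-1)^s\binom{n}{s}\binom{s}{b}}.
\end{equation*}

\begin{theorem}
\label{theorem:growing}
For every $q \geq 2$ and $\epsilon>0$ there is a $\delta>0$ such that $C_{q,s,n} \leq (1+\epsilon)^s B$ whenever $1 \leq s \leq \delta n$ and $0 \leq b \leq s$.
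\end{theorem}
\begin{IEEEproof}
We use blocks and markers of constant length and skip the unsuitable ones.
Take $0<\eta<1/5$ with $(1-5\eta)^{-1}+\eta \leq 1+\epsilon$.
Call a string of length $k+\ell$ \emph{good} if its first $k$ symbols have at least $r=(1-\eta)\frac{q-1}{q}k$ runs and its last $\ell$ symbols form a marker.
By Lemma~\ref{lemma:random}, we can fix $\ell$ and then $k \geq \ell/\eta$ so that a random string is good with probability at least $1-\eta$.
Let $\gamma=\eta^2/(2(k+\ell))$ and take $\delta>0$ so small that
\begin{equation*}
2k\delta \leq \eta, \qquad (2eq/\delta)^{\delta} \leq e^{\gamma}, \qquad e^{-\gamma/\delta} \leq \eta.
\end{equation*}
Note that $n \geq 1/\delta \geq k+\ell$.

Cut $x$ into $M=\lfloor n/(k+\ell) \rfloor \geq n/(2(k+\ell))$ segments of length $k+\ell$ and a remainder.
Let $m$ be the number of good segments, and let $T$ be the set of $x$ with $m<(1-2\eta)M$.
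By \eqref{eq:hoeffding}, $|T| \leq q^ne^{-2\eta^2M} \leq q^ne^{-2\gamma n}$.
Since $(2eqn/t)^t$ increases with $t$ on $(0,n]$,
\begin{equation*}
\frac{q^n}{B} \leq (2q)^s\binom{n}{s} \leq \left(\frac{2eqn}{s}\right)^{s} \leq \left(\frac{2eq}{\delta}\right)^{\delta n} \leq e^{\gamma n}.
\end{equation*}
Hence $|T| \leq e^{-\gamma n}B \leq \eta B$.

For $x \notin T$, each good segment supplies a block and a marker.
Add the symbols before the first good segment to the first block, and add every other unused symbol to the nearest marker on its left.
Lengthening a block or a marker preserves the hypotheses of Lemma~\ref{lemma:degree}.
From $Mk \geq (1-\eta)n-k$ we get
\begin{equation*}
(m-s)k \geq (1-3\eta)n-2sk \geq (1-4\eta)n,
\end{equation*}
so $\binom{m}{s}k^s \geq ((m-s)k)^s/s! \geq (1-4\eta)^s\binom{n}{s}$.
With $a=s-b$, Lemma~\ref{lemma:degree} now gives $|S_{a,b}(x)| \geq (1-5\eta)^sq^{n-a+b}/B$.
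By Lemma~\ref{lemma:disjoint},
\begin{equation*}
C_{q,s,n} \leq \left((1-5\eta)^{-s}+\eta\right)B \leq (1+\epsilon)^sB.
\end{equation*}
\end{IEEEproof}

By the binomial theorem, some $b$ satisfies $\binom{s}{b}q^{-b} \geq (1+1/q)^s/(s+1)$.
Theorem~\ref{theorem:growing} therefore shows that the asymptotic rate of codes correcting a fraction $\rho$ of deletions is at most
\begin{equation*}
1-H_q(\rho)-\rho\log_q(1+1/q)+o(\rho) \qquad (\rho \to 0),
\end{equation*}
where $H_q(\rho)=\rho\log_q\frac{q-1}{\rho}-(1-\rho)\log_q(1-\rho)$.

\end{document}
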